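# A short proof of the SCAD oracle theorem for sparse Ising models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xue, Zou and Cai (2012) showed that, with explicit high probability, the oracle estimator of a sparse Ising model is accurate, locally maximizes the SCAD-penalized composite likelihood, and is found by the LLA algorithm. We derive all three conclusions from one tangent-plane inequality and Hoeffding's inequality. The proof lowers the sample size from $s^3\log K$ to $s^2\log K$, and removes one model constant and one restriction on the tuning parameter. We recover the published constants whenever the published bound promises success with probability at least 5%. In all cases we recover them after multiplying one term by $1.05$. A counterexample shows that some such correction is necessary.

## 1. The theorem

Let $X_1,\dots,X_N\in\{\pm1\}^K$ be independent samples from
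$$
\Pr(X=x)\propto\exp\Big(\tfrac12\sum_{j<k}\beta^*_{jk}x_jx_k\Big).
$$
Parameter vectors are indexed by pairs $e=\{j,k\}$. Let $A$ be the support of $\beta^*$, let $s=|A|\ge1$, and let $\rho=\min_{e\in A}|\beta^*_e|$. Write $\mathbb R^A$ for the space of vectors supported on $A$.

Let $z_j(x)$ have entry $x_jx_k$ at each pair $\{j,k\}$ containing $j$, and zero elsewhere. Put $z_{jn}=z_j(X_n)$. The negative composite conditional log-likelihood is
$$
L(\beta)=\frac1N\sum_{n=1}^N\sum_{j=1}^K f(z_{jn}^\top\beta),\qquad f(t)=\log(1+\exp(-t)).
$$
With $\sigma(t)=1/(1+\exp(-t))$, we have
$$
f'(t)=-\sigma(-t),\qquad f''=\sigma(1-\sigma)\in(0,\tfrac14],\qquad f'''=(1-2\sigma)f''. \tag{1}
$$

The **oracle estimator** $\hat\beta$ minimizes $L$ over $\mathbb R^A$. The penalized objective, which we minimize, is
$$
Q(\beta)=L(\beta)+\sum_eP_\lambda(|\beta_e|).
$$
Here $P_\lambda$ is the SCAD penalty [8] with parameter $a>2$. Its derivative equals $\lambda$ on $[0,\lambda]$, equals $0$ on $[a\lambda,\infty)$, and is linear in between.

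A local linear approximation (**LLA**) step [9] from $\gamma$ minimizes
$$
L(\beta)+\sum_eP'_\lambda(|\gamma_e|)\,|\beta_e|
$$
over $\beta$. As in [1], this convex problem is taken to be solved exactly.

Set $\psi=\nabla L(\beta^*)$, $H=\nabla^2L(\beta^*)$ and $\Sigma=\mathbb EH$. The constants of [1] are
$$
b=\lambda_{\min}(\Sigma_{AA})>0,\qquad
\phi=\|\Sigma_{A^cA}\Sigma_{AA}^{-1}\|_\infty,\qquad
B=\lambda_{\max}(\mathbb E X_AX_A^\top).
$$
The matrix norm is the largest absolute row sum, and $X_A$ lists the spins that belong to a pair in $A$. Looking at diagonal entries gives $b\le\frac12$ and $B\ge1$.

The published bounds use the following quantities:
$$
\begin{aligned}
\nu&=2s^2\Big[\exp\Big(-\frac{Nb^2}{2s^2}\Big)+\exp\Big(-\frac{NB^2}{8s^2}\Big)\Big],\\
\tau_1(R)&=\exp\Big(-\frac{R^2b^2}{512}\Big)+\nu,\\
\tau_3&=K^2\exp\Big(-\frac{N\lambda^2}{32(2\phi+1)^2}\Big)+\exp\Big(-\frac{N\lambda b^2}{1536B(2\phi+1)s}\Big)\\
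&\quad+K^2s\exp\Big(-\frac{Nb^2}{2s^3}\Big)+2s^2\exp\Big(-\frac{Nb^2}{8s^3}\Big)+\nu,\\
\tau_2&=\tau_1(R_*)+\tau_3,\qquad R_*=\min\Big(\frac\rho2\sqrt{\frac Ns},\ \frac{b\sqrt N}{3Bs}\Big).
\end{aligned}
$$

Assume
$$
0<R<\frac{b\sqrt N}{3Bs},\qquad 0<\lambda<\min\Big(\frac{\rho}{2a},\frac{(2\phi+1)b^2}{3sB}\Big).
$$
The main theorem, Theorem 3.1 of [1], makes two assertions.

- **(P1)** With probability at least $1-\tau_1(R)$, we have $\|\hat\beta-\beta^*\|_2\le R\sqrt{s/N}$.
- **(P2)** With probability at least $1-\tau_2$, $\hat\beta$ is a local minimizer of $Q$.

Its algorithmic companion, Theorem 3.3, concerns an initial value $\beta^{(0)}$ with $\tau_0=\Pr(\|\beta^{(0)}-\beta^*\|_\infty>\lambda)$.

- **(P3)** With probability at least $1-\tau_0-\tau_3$, the first LLA step returns $\hat\beta$.
- **(P4)** With probability at least $1-\tau_0-\tau_2$, LLA converges to $\hat\beta$ after two steps.

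We treat all four assertions. The separate Lasso theorem of [1] is not considered here.

## 2. Previous work and what is new

### Previous work

The only proof of these statements that I know is the original one. It expands the loss to third order on a sphere, and concentrates both the Hessian and the Gram matrix of the spins. It then expands the gradient separately. Finally it analyzes the perturbation of $H_{A^cA}H_{AA}^{-1}$, in the manner of Ravikumar, Wainwright and Lafferty [2].

Later work proves related statements under different hypotheses.

- Fan, Xue and Zou [3] reduce LLA guarantees for general convex losses to two conditions on the oracle estimator. They verify these for logistic regression in terms of norms involving the inverse *sample* Hessian.
- Loh and Wainwright [4] obtain support recovery without incoherence, using restricted strong convexity and a nonconvex primal–dual witness construction.
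- Kim and Park [5] prove SCAD support recovery for nodewise Ising regressions, taking empirical curvature conditions as hypotheses.

The closest technique is Bach's use of $|f'''|\le f''$. In [6] he derives exponential Taylor bounds from it, and locates the minimizer through the Newton decrement. In [7, Lemma 14] he bounds the Taylor remainder of the gradient by that of the function, for use in stochastic gradient descent. Lemma 1 below is a coordinatewise form of that inequality, and we prove it directly.

### What is new

The proof rests on two observations.

1. Wherever $L(\beta)\le L(\beta^*)$, the Taylor remainder of the gradient is at most $|\psi^\top(\beta-\beta^*)|$. This bound is global and *linear* in the error, with a small coefficient.
2. The sampling error $(H-\Sigma)(\beta-\beta^*)$ is also linear with a small coefficient, so it can be absorbed into the same remainder.

One expansion, with the population matrix $\Sigma$, then gives both the error bound and the optimality conditions. It needs no cubic estimate, exponential Taylor bound, Newton decrement, restricted strong convexity, Gram matrix concentration, or inverse of a random matrix.

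It also gives a stronger result.

**Theorem 1.** Let $0<R\le\sqrt N/(2s)$, $r=R\sqrt{s/N}$ and $\lambda>0$. Put
$$
\delta_1=\sqrt2\exp\Big(-\frac{R^2b^2}{64}\Big),\quad
\delta_2=\exp\Big(-\frac{Nb^2}{2s^2}\Big),\quad
\delta_3=\exp\Big(-\frac{N\lambda^2}{32(1+\phi)^2}\Big).
$$

**(a)** With probability at least $1-\delta_1-2s^2\delta_2$, the oracle estimator exists, is unique, and satisfies $\|\hat\beta-\beta^*\|_2\le r$.

**(b)** With probability at least $1-\delta_1-K^2s\delta_2-K^2\delta_3$, the conclusion of (a) and both of the following hold.

- (i) If $\rho>a\lambda+r$, then $\hat\beta$ is a strict local minimizer of $Q$, and an LLA step from $\hat\beta$ returns $\hat\beta$.
- (ii) If $\rho\ge(a+1)\lambda$, then an LLA step from any $\gamma$ with $\|\gamma-\beta^*\|_\infty\le\lambda$ returns $\hat\beta$.

**Corollary 2 (the published constants).** Statement (P3) holds as printed. Statements (P1), (P2) and (P4) hold as printed whenever their leading term, $\exp(-R^2b^2/512)$ or $\exp(-R_*^2b^2/512)$, is at most $0.95$. They hold for all parameter values once that term is multiplied by $1.05$.

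**Proposition 3.** Without some qualification, (P1), (P2) and (P4) are false.

The constant $B$ and the second upper bound on $\lambda$ do not appear in Theorem 1. For fixed $b$ and $\phi$, take $R=\min(\frac\rho2\sqrt{N/s},\frac{\sqrt N}{2s})$. Then the conclusions of (i) and (ii) hold with probability tending to one provided
$$
N\gg s^2\log K,\qquad \rho\gg\sqrt{s/N},\qquad \sqrt{(\log K)/N}\ll\lambda<\rho/(2a).
$$
The published bound $\tau_2$ requires $N$ of order at least $s^3\log K$.

Section 3 contains the whole proof of Theorem 1. Section 4 compares constants, and Section 5 gives the counterexample.

## 3. Proof of Theorem 1

### The tangent-plane inequality

**Lemma 1.** If $L(\beta^*+\Delta)\le L(\beta^*)$, then
$$
\|\nabla L(\beta^*+\Delta)-\psi-H\Delta\|_\infty\le|\psi^\top\Delta|.
$$

*Proof.* By (1), $f+cf'$ is convex whenever $|c|\le1$. The entries of $z_{jn}$ lie in $[-1,1]$, so both functions $L\pm\partial_eL$ are convex for every pair $e$. They lie above their tangent planes at $\beta^*$:
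$$
L(\beta^*+\Delta)\pm\partial_eL(\beta^*+\Delta)\ \ge\ L(\beta^*)+\psi^\top\Delta\pm\big(\psi_e+(H\Delta)_e\big).
$$
Use $L(\beta^*+\Delta)\le L(\beta^*)$ and rearrange. ∎

### The deterministic step

Put $q=\|\psi_A\|_2/\sqrt s$, so that $q\le\|\psi\|_\infty$. Call a pair $e$ **good** if
$$
|H_{ee'}-\Sigma_{ee'}|\le\frac b{4s}\qquad\text{for all }e'\in A.
$$

**Lemma 2.** Suppose that $q\le b/(4s)$ and every pair in $A$ is good. Then $\hat\beta$ exists, is unique, and satisfies
$$
\|\hat\beta-\beta^*\|_2\le 2\sqrt s\,q/b. \tag{2}
$$
If all pairs are good, then also
$$
\|\nabla L(\hat\beta)\|_\infty\le2(1+\phi)\|\psi\|_\infty. \tag{3}
$$

*Proof.* Fix any $T>2\sqrt s\,q/b$. Let $\Delta$ minimize $L(\beta^*+\Delta)$ over the ball $\{\Delta\in\mathbb R^A:\|\Delta\|_2\le T\}$. Define $g$ and $w$ by
$$
g=\nabla L(\beta^*+\Delta)=\psi+\Sigma\Delta+w.
$$
For every good pair $e$, Lemma 1 and Cauchy–Schwarz give
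$$
|w_e|\le|\psi^\top\Delta|+\frac b{4s}\|\Delta\|_1
\le\Big(q+\frac b{4s}\Big)\sqrt s\,\|\Delta\|_2
\le\frac{b}{2\sqrt s}\|\Delta\|_2. \tag{4}
$$
Shrinking $\Delta$ toward zero cannot decrease the loss, so $\Delta^\top g\le0$. By (4),
$$
0\ge\Delta^\top g\ge-\sqrt s\,q\|\Delta\|_2+b\|\Delta\|_2^2-\frac b2\|\Delta\|_2^2.
$$
Thus $\|\Delta\|_2\le2\sqrt s\,q/b<T$. The minimizer is interior, so $g_A=0$, and by convexity $\beta^*+\Delta$ minimizes $L$ on all of $\mathbb R^A$. This proves existence and (2).

If two minimizers differ by $v$, strict convexity of $f$ forces $z_{jn}^\top v=0$ for all $j,n$. Then
$$
0=v^\top Hv\ge b\|v\|_2^2-\frac b{4s}\|v\|_1^2\ge\frac{3b}4\|v\|_2^2,
$$
so $v=0$.

Now suppose all pairs are good. By (2) and (4), $\|w\|_\infty\le q$. Hence $u=\psi+w$ satisfies $\|u\|_\infty\le2\|\psi\|_\infty$. The equation $g_A=0$ says $\Delta_A=-\Sigma_{AA}^{-1}u_A$, and therefore
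$$
g_{A^c}=u_{A^c}-\Sigma_{A^cA}\Sigma_{AA}^{-1}u_A.
$$
This proves (3). ∎

### The probability step

We use Hoeffding's bounds [10]. If $Y$ is an average of $N$ independent centered variables, each confined to an interval of length $\ell$, then for real $\theta$ and $t>0$,
$$
\mathbb E\exp(\theta Y)\le\exp\Big(\frac{\theta^2\ell^2}{8N}\Big),\qquad
\Pr(|Y|\ge t)\le2\exp\Big(-\frac{2Nt^2}{\ell^2}\Big).
$$

**Lemma 3.** For every pair $e$ and every $t>0$,
$$
\begin{aligned}
\Pr(e\text{ is not good})&\le2s\delta_2,\\
\Pr(|\psi_e|\ge t)&\le2\exp(-Nt^2/8),\\
\Pr(q\ge t)&\le\sqrt2\exp(-Nt^2/16).
\end{aligned}
$$

*Proof.* The entry $H_{ee'}$ is an average over the $N$ observations, and only nodes $j\in e\cap e'$ contribute to it. By (1), the averaged terms lie in $[0,\frac12]$ if $e=e'$, and in $[-\frac14,\frac14]$ otherwise. Hoeffding's bound with $\ell=\frac12$ and a union bound over $e'\in A$ give the first claim.

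Likewise, $\psi_e$ is an average of terms in $[-2,2]$. To see that they are centered, condition on all spins but the $j$th, and put $h=\sum_{k\ne j}\beta^*_{jk}x_k$. Then $x_j=\pm1$ with probability $\sigma(\pm h)$, so $x_jf'(x_jh)=-x_j\sigma(-x_jh)$ has conditional mean zero. Taking $\ell=4$ gives the second claim.

For the third claim we use the standard Gaussian linearization. If $G$ is an independent standard normal variable, then
$$
\mathbb E\exp(N\psi_e^2/16)=\mathbb E\exp\big(G\psi_e\sqrt{N/8}\big)\le\mathbb E\exp(G^2/4)=\sqrt2.
$$
Since $q^2$ is the mean of $\psi_e^2$ over $e\in A$, Jensen's inequality gives $\mathbb E\exp(Nq^2/16)\le\sqrt2$. Apply Markov's inequality. ∎

### Conclusion

**(a)** Let $t=Rb/(2\sqrt N)$, which is at most $b/(4s)$. By Lemma 3, with probability at least $1-\delta_1-2s^2\delta_2$, we have $q\le t$ and every pair in $A$ is good. Lemma 2 then gives $\|\hat\beta-\beta^*\|_2\le2\sqrt s\,t/b=r$.

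**(b)** There are at most $K^2/2$ pairs. So with probability at least $1-\delta_1-K^2s\delta_2-K^2\delta_3$, we have $q\le t$, all pairs are good, and $\|\psi\|_\infty<\lambda/(2+2\phi)$. On this event the conclusion of (a) holds. Moreover, $g=\nabla L(\hat\beta)$ satisfies $g_A=0$ and, by (3), $\|g\|_\infty<\lambda$.

The rest is the usual optimality argument [1, 3]. Let $F(\beta)=L(\beta)+\lambda\|\beta_{A^c}\|_1$. Convexity of $L$ gives
$$
F(\beta)-F(\hat\beta)\ge(\lambda-\|g\|_\infty)\|\beta_{A^c}\|_1.
$$
Together with uniqueness on $\mathbb R^A$, this shows that $\hat\beta$ is the unique minimizer of $F$.

In case (i), $|\hat\beta_e|\ge\rho-r>a\lambda$ on $A$, and $\hat\beta_e=0$ off $A$. Hence $Q-F$ is constant near $\hat\beta$, and the LLA objective at $\hat\beta$ is $F$.

In case (ii), $|\gamma_e|\ge a\lambda$ on $A$, and $|\gamma_e|\le\lambda$ off $A$. Hence the LLA objective at $\gamma$ is again $F$. Both claims follow. ∎

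## 4. Proof of Corollary 2

Since $b/(3B)\le\frac16$, Theorem 1 applies to $R_*$ and to every $R$ allowed in (P1). Term by term, $2s^2\delta_2\le\nu$, while $K^2\delta_3$ and $K^2s\delta_2$ are at most the first and third terms of $\tau_3$. It remains to account for $\delta_1$.

**(P1), (P2) and (P4).** Put $y=\exp(-R^2b^2/512)$, so that $\delta_1=\sqrt2\,y^8$. If $y\le0.95$, then $\delta_1\le y$, because $\sqrt2\,(0.95)^7<1$. For every $y$,
$$
\min(1,\delta_1)\le\delta_1^{1/8}=2^{1/16}y\le1.05\,y.
$$
Part (a) now gives both claims about (P1).

For (P2) and (P4), take $R=R_*$. Then $r\le\rho/2$ and $a\lambda<\rho/2$, so both (i) and (ii) apply. For (P4), also intersect with the event $\|\beta^{(0)}-\beta^*\|_\infty\le\lambda$, at a cost of $\tau_0$.

**(P3).** We may assume $\tau_3<1$. Apply (ii) with $R=\sqrt N/(2s)$, again paying $\tau_0$ for the initial value. Put $x=Nb^2/s^2$ and $\mu=\lambda/(2\phi+1)$. The hypothesis on $\lambda$ gives $\mu<b/(6s)$.

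The first term of $\tau_3$ is below one, so $N\mu^2>32$. Hence $x>36N\mu^2>1152$, and
$$
\delta_1=\sqrt2\exp(-x/256)\le\exp(-x/512)\le\exp\Big(-\frac{N\mu b^2}{1536Bs}\Big).
$$
The right side is the second term of $\tau_3$. ∎

## 5. Proof of Proposition 3

This section is not needed for the results above. The proof in [1] applies Hoeffding's inequality to the score in one fixed direction, but uses the bound on a whole sphere. The following example shows that the printed statements can indeed fail when the promised probability is small.

**The model.** Take $m\ge3$ disjoint triangles, so $K=s=3m$. Give each triangle the couplings
$$
\beta^*_{13}=\beta^*_{23}=M,\qquad \beta^*_{12}=\rho=c/\sqrt N.
$$
Fix $M$ with $\exp(2M)/4\ge1152a^2$. We let $N\to\infty$ with $m$ and $c>0$ fixed.

Different triangles are independent and all spins have mean zero. Hence $\Sigma_{A^cA}=0$, so $\phi=0$. Also $B\le3$. The matrix $\Sigma_{AA}$ is block diagonal with identical blocks, so $b$ tends to a limit $b_0$ that does not depend on $m$ or $c$. This limit is positive because, within a triangle, the three vectors $z_j(1,1,1)$ are linearly independent.

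**The oracle estimator.** On $\mathbb R^A$ the loss splits over the triangles. In one triangle, let $p_0$ be the probability that all spins agree, and $p_i$ the probability that spin $i$ alone disagrees. Then
$$
\log(p_0/p_i)=\sum_{k\ne i}\beta_{ik}.
$$
So the three couplings parametrize all positive laws that are invariant under a global sign flip.

With probability tending to one, the four empirical frequencies $\hat p_i$ are positive. The symmetrized empirical law then belongs to the model. The loss is invariant under sign flips, so by Gibbs' inequality the parameter of this law minimizes all three conditional losses. The minimizer is unique by the linear independence just noted. Therefore
$$
\hat\beta_{12}=\frac12\log\frac{\hat p_0\hat p_3}{\hat p_1\hat p_2}.
$$
The multinomial central limit theorem and the delta method give, independently across triangles,
$$
\sqrt N(\hat\beta_{12}-\rho)\Rightarrow\mathcal N(0,v),\qquad
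v=\lim_{N\to\infty}\frac14\sum_{i=0}^3\frac1{p_i}\ge\frac{\exp(2M)}4\ge1152a^2. \tag{5}
$$
The variance $v$ depends only on $M$.

**Failure of (P1).** Take $m=3$. The event in (P1) forces $\sqrt N|\hat\beta_{12}-\rho|\le3R$ in all three triangles. By (5), the upper limit of its probability is at most $(6R/\sqrt{2\pi v})^3$. However,
$$
1-\tau_1(R)\to1-\exp(-R^2b_0^2/512),
$$
which is larger when $R>0$ is small.

**Failure of (P2) and (P4).** Take $c=\sqrt{v\log m}$, $\lambda=\rho/(3a)$ and $\beta^{(0)}=\beta^*$, so $\tau_0=0$. For large $N$, this $\lambda$ is admissible and $R_*=c/(2\sqrt{3m})$. The first term of $\tau_3$ is $9m^2\exp(-c^2/(288a^2))\le9/m^2$, and its other terms tend to zero. Thus, for large $m$,
$$
\lim_{N\to\infty}(1-\tau_2)\ge1-\exp\Big(-\frac{vb_0^2\log m}{6144m}\Big)-\frac9{m^2}>\frac1m.
$$

Suppose $0<\hat\beta_{12}<a\lambda$ in some triangle. In that coordinate the loss has derivative zero and the penalty has positive derivative. So $\hat\beta$ is neither a local minimizer of $Q$ nor a fixed point of LLA.

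By (5), this happens in each triangle with limiting probability
$$
\Pr\Big(-\sqrt{\log m}<G<-\tfrac23\sqrt{\log m}\Big)\ge\frac{\sqrt{\log m}}{3\sqrt{2\pi m}}\ge\frac1{\sqrt m}
$$
for large $m$, where $G$ is standard normal. By independence, the upper limit of the success probability in (P2) or (P4) is at most
$$
(1-m^{-1/2})^m\le\exp(-\sqrt m)<\frac1m.
$$
This contradicts both statements. ∎

## References

1. L. Xue, H. Zou and T. Cai. Nonconcave penalized composite conditional likelihood estimation of sparse Ising models. *Ann. Statist.* 40 (2012), 1403–1429.
2. P. Ravikumar, M. J. Wainwright and J. D. Lafferty. High-dimensional Ising model selection using $\ell_1$-regularized logistic regression. *Ann. Statist.* 38 (2010), 1287–1319.
3. J. Fan, L. Xue and H. Zou. Strong oracle optimality of folded concave penalized estimation. *Ann. Statist.* 42 (2014), 819–849.
4. P.-L. Loh and M. J. Wainwright. Support recovery without incoherence: a case for nonconvex regularization. *Ann. Statist.* 45 (2017), 2455–2482.
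5. J. Kim and S. Park. Transfer learning in high-dimensional Ising models. arXiv:2607.03005 (2026).
6. F. Bach. Self-concordant analysis for logistic regression. *Electron. J. Statist.* 4 (2010), 384–414.
7. F. Bach. Adaptivity of averaged stochastic gradient descent to local strong convexity for logistic regression. *J. Mach. Learn. Res.* 15 (2014), 595–627.
8. J. Fan and R. Li. Variable selection via nonconcave penalized likelihood and its oracle properties. *J. Amer. Statist. Assoc.* 96 (2001), 1348–1360.
9. H. Zou and R. Li. One-step sparse estimates in nonconcave penalized likelihood models. *Ann. Statist.* 36 (2008), 1509–1533.
10. W. Hoeffding. Probability inequalities for sums of bounded random variables. *J. Amer. Statist. Assoc.* 58 (1963), 13–30.
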